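\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dd}{\,{\rm d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Tur\'an type inequalities with arbitrary shifts]
{Tur\'an type inequalities with arbitrary shifts for Tricomi confluent hypergeometric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Tur\'an quotient of the Tricomi function $\psi(a,c,x)$ for arbitrary real shifts of both parameters, throughout the region $a>0,$ $c<a+1.$ We determine its shape as a function of $x.$ This gives necessary and sufficient conditions for Tur\'an's inequality and for its reverse, together with sharp two-sided bounds. Whenever the quotient is monotonic, it is logarithmically completely monotonic in $x$ or in $1/x.$ Its reciprocal is completely monotonic exactly when $c$ is not shifted and $0\le c\le2.$ These results extend and strengthen those of Baricz and Ismail \cite{bi} and of Ferreira and Simon \cite{fs}.
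\end{abstract}

\maketitle

\section{Introduction}

Tur\'an's inequality for Legendre polynomials \cite{turan} has counterparts for most of the classical special functions. For the Tricomi function $\psi(a,c,x)$ the basic ones are due to Baricz and Ismail \cite{bi}, who found the best constant bounds when $a,$ or $c,$ or both are shifted by one. Further bounds for unit shifts, depending on $x,$ were given by Simon \cite{simon} and by Baricz, Ponnusamy and Singh \cite{bps}.

Less is known for real shifts, where the recurrence relations no longer reduce the problem to a single function. The closest work is that of Ferreira and Simon \cite{fs}. They proved a fractional version of \cite[Theorem 2]{bi}, in which $a$ and $c$ are shifted by the same amount and $c<1.$ They also extended to real shifts a monotonicity theorem of Koch \cite{koch} on parabolic cylinder functions, and showed that $\psi^2(a,1/2,x)/\psi(2a,1/2,x)$ is completely monotonic. Logarithmic convexity and total positivity along the lines on which $c-a$ is constant are studied by Yang \cite{yang} and Salazar \cite{salazar}.

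In this paper we treat shifts of every direction and length. We assume only that the three parameter pairs lie in the region $a>0,$ $c<a+1.$ The Tur\'an quotient turns out to be decreasing, or increasing, or decreasing and then increasing, and explicit inequalities between the parameters decide which case occurs. In the first two cases monotonicity improves to logarithmic complete monotonicity.

In Section 2 we differentiate a Riccati equation with respect to the parameters and show that the resulting functions are completely monotonic. This also answers two questions from \cite{fs}. Section 3 contains the sharp Tur\'an type inequalities, of which the two-sided inequalities of \cite[Theorems 2--4]{bi} are special cases. In Section 4 we characterize the complete monotonicity of the quotient and of its reciprocal, and apply the result to parabolic cylinder functions.

\section{Parameter derivatives of the Tricomi $\psi$ function}

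The function $\psi(a,c,\cdot)$ is the solution of Kummer's equation
$$xy''+(c-x)y'-ay=0$$
which behaves like $x^{-a}$ at infinity. For its standard properties we refer to \cite[Chapter 13]{as}. Throughout we put $b=1+a-c$ and
\begin{equation}\label{F}
F(a,b,x)=x^a\psi(a,c,x)=\frac1{\Gamma(a)}\int_0^\infty e^{-t}t^{a-1}\left(1+\frac tx\right)^{-b}\dd t,
\end{equation}
the integral being valid for $\operatorname{Re}a>0.$ Kummer's transformation states that $F(a,b,x)=F(b,a,x).$ Unless stated otherwise, $a,b,x>0.$ We often omit $x.$ A prime denotes $\partial/\partial x,$ and the subscripts $a,b$ denote partial derivatives with respect to the independent variables $a,b.$

Let
$$u=\frac{xF'}{F},\qquad A=a-u,\qquad B=b-u,\qquad S=x+A+B.$$
From \eqref{F} and the symmetry of $F$ we get
\begin{equation}\label{contig}
\begin{aligned}
u&=\frac{ab\,F(a+1,b+1)}{xF(a,b)},&\qquad A&=\frac{aF(a+1,b)}{F(a,b)},\\
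B&=\frac{bF(a,b+1)}{F(a,b)},& x+A&=\frac{xF(a,b-1)}{F(a,b)}.
\end{aligned}
\end{equation}
As $x\to\infty,$ $F$ tends to $1$ locally uniformly for complex $a,b$ with $\operatorname{Re}a>0.$ By Cauchy's estimates, $u$ and all its parameter derivatives are therefore $O(1/x).$ Since $A=-x\psi'/\psi,$ Kummer's equation becomes the Riccati equation
\begin{equation}\label{ric}
xu'=xu-AB.
\end{equation}

Recall that $f$ is completely monotonic (CM) if $(-1)^nf^{(n)}\ge0$ on $(0,\infty)$ for all $n\ge0.$ A positive $f$ is logarithmically completely monotonic (LCM) if $-(\log f)'$ is CM, and then $f$ is CM. A nonnegative $f$ is a Bernstein function if $f'$ is CM. It is a complete Bernstein function if
$$f(x)=\alpha+\beta x+\int_{(0,\infty)}\frac{x}{x+t}\dd\nu(t)$$
with $\alpha,\beta\ge0$ and a positive measure $\nu.$ We use the following facts from \cite[Chapters 1, 3, 6 and 7]{ssv}.
\begin{itemize}
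\item[(F1)] Sums, products and convergent integrals of CM functions are CM. The CM, Bernstein and complete Bernstein functions are closed under finite pointwise limits. If $g$ is a positive Bernstein function, then $f\circ g$ is CM when $f$ is CM, and $(f\circ g)'$ is CM when $f'$ is CM.
\item[(F2)] If $f\not\equiv0$ is a complete Bernstein function, then so is $x/f(x).$
\item[(F3)] If $f$ is holomorphic in $\mathbb C\setminus(-\infty,0],$ real on $(0,\infty),$ and $\im f\ge0$ in the upper half-plane, then $f'$ is CM. This follows from Nevanlinna's representation.
\end{itemize}

Ismail and Kelker \cite[p.~885]{ik} proved that for $a>0$ and $c<1$ there is a function $\varphi\ge0$ such that
$$\frac{\psi(a+1,c+1,x)}{\psi(a,c,x)}=\int_0^\infty\frac{\varphi(t)}{x+t}\dd t.$$
Letting $x\to\infty$ shows that $\varphi$ has integral $1.$ Hence for $b>a$
$$A=a\int_0^\infty\frac{x\varphi(t)}{x+t}\dd t,\qquad B=b-a+A,\qquad u=a\int_0^\infty\frac{t\varphi(t)}{x+t}\dd t.$$
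By symmetry, and by a limit when $a=b,$ we conclude that for all $a,b>0$
\begin{equation}\label{cbf}
u\text{ is CM, and }A,B\text{ are complete Bernstein functions.}
\end{equation}
Write $f^*(z)=f(1/z).$ By \eqref{cbf}, $A/x$ and $B/x$ are CM and strictly decreasing, while $(A/x)^*$ and $(B/x)^*$ are Bernstein functions.

All our differential equations involve the operator $\cL_Py=-xy'+Py,$ which satisfies
\begin{equation}\label{rule}
\cL_P(fy)=f\,\cL_{P-xf'/f}\,y.
\end{equation}
The hypotheses at infinity in the next lemma hold in each application, because $u$ and its parameter derivatives are $O(1/x).$

\begin{lemma}\label{lem}
Let $P,Q$ be continuous on $(0,\infty)$ with $\liminf_{x\to\infty}P(x)/x>0.$ Let $y$ be a solution of $\cL_Py=Q$ of at most polynomial growth at infinity.
\begin{itemize}
\item[(a)] If $Q<0$ on $(0,\xi)$ and $Q>0$ on $(\xi,\infty)$ for some $\xi\ge0,$ then the same holds for $y$ with some $\xi_1\in[0,\xi]$ in place of $\xi.$ In particular, $Q>0$ implies $y>0.$
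\item[(b)] If $(VP/x)'$ and $VQ/x$ are CM for some positive Bernstein function $V,$ then $y$ is CM. In particular, $y$ is CM if $P'$ and $Q$ are CM.
\item[(c)] Let $(P/x)^*$ be a Bernstein function. If $(Q/x)^*$ is CM, then $y^*$ is CM. If $Q^*$ is CM, then $(xy)^*$ is CM.
\end{itemize}
\end{lemma}

\begin{proof}[\bf Proof]
Put $\tilde P=P/x,$ $\tilde Q=Q/x$ and $E(x)=\exp(-\int_1^x\tilde P(t)\dd t).$ Then $(Ey)'=-E\tilde Q,$ and $Ey\to0$ at infinity. Thus
\begin{equation}\label{green}
y(x)=\int_x^\infty\exp\left(-\int_x^s\tilde P(t)\dd t\right)\tilde Q(s)\dd s.
\end{equation}
In (a), the function $Ey$ is positive at every $x>0$ with $x\geq\xi,$ and it is strictly increasing on $(0,\xi).$ This proves (a).

For (b), let $X_h(x)$ solve $\partial_hX_h=V(X_h),$ $X_0=x.$ Since $V$ is positive, nondecreasing and of at most linear growth, $X_h(x)$ exists for all $h\ge0$ and tends to infinity with $h.$ By Euler's method, $X_h$ is the pointwise limit of the $n$-fold iterates of $x+(h/n)V(x).$ It is therefore a Bernstein function of $x.$ Substituting $s=X_h(x)$ in \eqref{green} gives
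$$y(x)=\int_0^\infty\exp\left(-\int_0^h(V\tilde P)(X_r(x))\dd r\right)(V\tilde Q)(X_h(x))\dd h.$$
By (F1) the exponential is LCM and the other factor is CM, so $y$ is CM. The last assertion of (b) is the case $V=x.$

For (c), put $x=1/z$ and $s=x+h$ in \eqref{green}. This gives
$$y^*(z)=\int_0^\infty\exp\left(-\int_0^h\tilde P^*\left(\frac z{1+rz}\right)\dd r\right)\tilde Q^*\left(\frac z{1+hz}\right)\dd h.$$
Since $z/(1+hz)$ is a Bernstein function, the first claim follows. For the second, divide by $z$ and use
$$\frac1z\,\tilde Q^*\left(\frac z{1+hz}\right)=\frac1{1+hz}\,Q^*\left(\frac z{1+hz}\right).\qedhere$$
\end{proof}

Since $u/x=(\log F)',$ our first theorem describes the gradient and the Hessian of $\log F$ in the parameters.

\begin{theorem}\label{th1}
Let $a,b>0$ and $v=1-u_a-u_b.$
\begin{itemize}
\item[(a)] The functions $u_a/x,$ $u_b/x$ and $v/x$ are positive and CM.
\item[(b)] The functions $-u_{aa}/x,$ $-u_{bb}/x$ and $u_{ab}/x$ are positive and CM.
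\item[(c)] If $|a-b|\le1,$ then $(u_{aa}+2u_{ab}+u_{bb})/x$ is CM.
\end{itemize}
\end{theorem}

\begin{proof}[\bf Proof]
Differentiating \eqref{ric} with respect to the parameters, we obtain
\begin{equation}\label{first}
\cL_Su_a=B,\qquad \cL_Su_b=A,\qquad \cL_Sv=x,\qquad \cL_S(1-u_a)=x+A,
\end{equation}
and, after a second differentiation,
\begin{equation}\label{second}
\cL_Su_{aa}=-2u_a(1-u_a),\qquad \cL_Su_{bb}=-2u_b(1-u_b),\qquad \cL_Su_{ab}=v+2u_au_b.
\end{equation}
Since $\cL_{S-1}(y/x)=(\cL_Sy)/x$ and $S'$ is CM, Lemma \ref{lem}(a),(b) gives the following rule: if $(\cL_Sy)/x$ is positive and CM, then so is $y/x.$ Part (a) now follows from \eqref{first} and \eqref{cbf}.

\medskip
(b) We first show that the function
$$\kappa(a,b)=\frac{1-u_a}{x+A}=\frac{\partial}{\partial a}\log(x+A)$$
is CM for all $a,b>0.$ It is positive, since $1-u_a=v+u_b.$

Suppose that $b>1.$ By \eqref{contig}, $x(x+A)'/(x+A)=1+u(a,b-1)-u(a,b).$ Hence \eqref{rule} turns the last equation in \eqref{first} into
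$$\cL_P\kappa=1,\qquad P=x+A(a,b)+B(a,b-1).$$
Here $P'$ is CM, so $\kappa$ is CM by Lemma \ref{lem}(b).

Suppose that $0<b\le1.$ Put $\dd\mu(t)=e^{-t}t^{a-1}\dd t$ and $J_\sigma=\int_0^\infty(x+t)^\sigma\dd\mu(t).$ Then $x+A=J_{1-b}/J_{-b},$ so that
$$\kappa=g_{1-b}-g_{-b},\qquad g_\sigma=\frac{\partial}{\partial a}\log J_\sigma.$$
Let $|\sigma|\le1$ and $\im x>0.$ The numbers $(x+t)^\sigma,$ $t>0,$ lie in a sector of opening less than $\pi,$ so $J_\sigma\ne0.$ Thus $g_\sigma$ is holomorphic in $\mathbb C\setminus(-\infty,0].$ Symmetrizing the double integral, we find
$$|J_\sigma|^2\im g_\sigma=\iint_{t>s>0}\log\frac ts\;\im\left[(x+t)^\sigma\,\overline{(x+s)^\sigma}\right]\dd\mu(t)\dd\mu(s).$$
For $t>s$ we have $-\pi<\arg(x+t)-\arg(x+s)<0,$ so $\im g_\sigma$ has the sign of $-\sigma.$ Therefore $\im\kappa\le0.$ By (F3), $-\kappa'$ is CM, and hence so is $\kappa.$

Next, \eqref{contig} gives $B(a,b)\,(x+A(a,b+1))=bx.$ Logarithmic differentiation in $a$ yields $u_a=B\kappa(a,b+1),$ and by symmetry $u_b=A\kappa(b,a+1).$ From \eqref{ric} we have $AB/x=u-u'$ and $B(x+A)/x=b-u'.$ Consequently
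\begin{align*}
\frac{u_a(1-u_a)}{x}&=(b-u')\,\kappa(a,b)\,\kappa(a,b+1),\\
\frac{u_au_b}{x}&=(u-u')\,\kappa(a,b+1)\,\kappa(b,a+1).
\end{align*}
Both functions are positive and CM, because $u$ is CM. By symmetry the same holds for $u_b(1-u_b)/x.$ Part (b) follows from \eqref{second}, part (a) and the rule above.

\medskip
(c) By symmetry we may take $b=a+\delta$ with $0\le\delta\le1.$ Put $\lambda=a+b-1$ and $Y=(u_{aa}+2u_{ab}+u_{bb})/x.$ Then $S=x+2A+\delta,$ and \eqref{second} and \eqref{ric} give
\begin{equation}\label{Y}
\cL_{S-1}Y=\frac{2v^2}{x},\qquad 2xS'=S^2-x^2-2\lambda x-\delta^2.
\end{equation}
We distinguish three cases.

\emph{Case 1: $\delta\le1/2.$} Let $H(x)=(S-1/2)/\sqrt x$ and
$$f(r)=r^{1/2-\delta}e^{-r^2/2}\psi(a,1-\delta,r^2).$$
Then $H(r^2)=-f_r/f,$ and the second equation in \eqref{Y} becomes
$$f_{rr}=Uf,\qquad U(r)=r^2+2\lambda-\frac{1/4-\delta^2}{r^2}.$$
If $r$ lies in the open first quadrant, then so does $r+t$ for $t\ge0,$ and $\im U(r+t)>0.$ Both $f(r+t)$ and $f_r(r+t)$ decay exponentially as $t\to\infty.$ Integrating the derivative of $f_r\bar f$ along this ray gives Weyl's identity
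$$\im\left[-f_r(r)\overline{f(r)}\right]=\int_0^\infty|f(r+t)|^2\im U(r+t)\dd t>0.$$
Thus $f(r)\ne0,$ and $\im H>0$ in the upper half-plane. By (F3), $H'$ is CM. Now $\cL_{S-1/2}(v/\sqrt x)=\sqrt x,$ so Lemma \ref{lem}(b) with $V=\sqrt x$ shows that $v/\sqrt x$ is CM. Hence $v^2/x$ is CM, and so is $Y,$ by \eqref{Y} and Lemma \ref{lem}(b) with $V=x.$

\emph{Case 2: $\delta>1/2$ and $\lambda\le0.$} Here $(S-1)/x=1-(2u-\lambda)/x$ has a CM derivative, and $(v/x)^2$ is CM. Lemma \ref{lem}(b) with $V=1$ shows that $Y$ is CM.

\emph{Case 3: $\delta>1/2$ and $\lambda>0.$} Put $\gamma=2\delta-1,$ $Z=x+2A$ and $\Omega=u-A^2/x.$ Equation \eqref{ric} reads $xA'=\delta A-x\Omega,$ and therefore
$$x\Omega'=-(\delta A-x\Omega)\left(1+\frac{2A}x\right)+\frac{A^2}{x}=(Z+\gamma)\Omega-\gamma a-(1-\delta)A.$$
In other words,
$$\cL_{Z+\gamma}\Omega=Q,\qquad Q=\frac{1-\delta}2(2A+\gamma)+\frac{\gamma\lambda}2.$$
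By (F2), both $V=x/(Z+\gamma)$ and $x/(2A+\gamma)$ are Bernstein functions. We have $V(Z+\gamma)/x=1,$ and
$$\frac{VQ}x=\frac{1-\delta}{2}\left(1+\frac{x}{2A+\gamma}\right)^{-1}+\frac{\gamma\lambda}{2(Z+\gamma)}$$
is CM. By Lemma \ref{lem}(b), $\Omega$ is CM. It follows that $Z^2/x=x+4a-4\Omega$ has a CM derivative.

Next, \eqref{first} and \eqref{rule} give $\cL_P(v/Z)=x/Z$ with $P=S-xZ'/Z.$ Since $Z=S-\delta,$ the second equation in \eqref{Y} yields
$$\frac{ZP}x=\frac{SZ}x-S'=\frac{Z^2}{2x}+\frac x2+\lambda,$$
which has a CM derivative. Lemma \ref{lem}(b) with $V=Z$ shows that $v/Z$ is CM.

Finally, apply Lemma \ref{lem}(b) to the first equation in \eqref{Y} with $V=x/Z.$ The function $V(S-1)/x=1-(1-\delta)/Z$ has a CM derivative, and $2Vv^2/x^2=2(v/x)(v/Z)$ is CM. Hence $Y$ is CM.
\end{proof}

\begin{remark}
In the variables $(a,c)$ we have $-\partial_a(\log\psi)'=v/x$ and $-\partial_c(\log\psi)'=u_b/x.$ Theorem \ref{th1}(a) therefore shows that
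$$\frac{\psi(a_2,c_2,x)}{\psi(a_1,c_1,x)}\quad\text{is LCM whenever}\quad 0<a_1\le a_2,\quad c_1\le c_2<a_1+1.$$
For $c_2<1,$ Ferreira and Simon \cite[Section 2]{fs} conjectured the CM property when $c_1=c_2,$ and noted that it would solve \cite[Problem 7.2]{ik}. When $a_1=a_2$ they proved the LCM property for $a_1\le1$ and conjectured it for all $a_1>0.$ Both conjectures are thus true. Their proof for $a_1\le1$ is related to our treatment of $\kappa$ for $b\le1.$
\end{remark}

\section{Tur\'an type inequalities with arbitrary shifts}

Let $p,q$ be real numbers, not both zero, and assume that
\begin{equation}\label{range}
a>|p|,\qquad b=1+a-c>|q|.
\end{equation}
We consider the Tur\'an quotient
$$R(x)=\frac{\psi(a-p,c-p+q,x)\,\psi(a+p,c+p-q,x)}{\psi^2(a,c,x)}=\frac{F(a-p,b-q,x)F(a+p,b+q,x)}{F^2(a,b,x)}.$$
The choices $(p,q)=(1,0),$ $(1,1)$ and $(0,1)$ are those of Theorems 2, 3 and 4 of \cite{bi}. For example, the first two of these theorems state that $1<R<1-1/c$ for $a>0>c,$ and that $1-1/b<R<1$ for $a>1>c,$ respectively.

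The quotient does not change if $(p,q)$ is replaced by $(-p,-q),$ or if $(a,p)$ and $(b,q)$ are interchanged. When $pq>0$ we may therefore assume that $p\ge q>0,$ and we always do so. Exactly one of the following cases then occurs:
\begin{itemize}
\item[(I)] $pq\le0$;
\item[(II)] $p=q>0,$ or else $p>q>0$ and $pb\le q(a-1)$;
\item[(III)] $p>q>0$ and $pb>q(a-1).$
\end{itemize}

Put $\delta=|a-b|=|1-c|,$ $m=\min\{a,b\}$ and $M=\max\{a,b\}.$ Let $r=q$ if $b\ge a,$ and $r=p$ otherwise. Define
$$\Lambda=\frac{\Gamma^2(M)}{\Gamma(M-r)\Gamma(M+r)}\times
\begin{cases}
1,&p=q,\\[1mm]
\dfrac{\Gamma(\delta-|p-q|)\,\Gamma(\delta+|p-q|)}{\Gamma^2(\delta)},&0<|p-q|<\delta,\\[3mm]
\infty,&p\ne q,\ |p-q|\ge\delta.
\end{cases}$$
The following is our main result.

\begin{theorem}\label{th2}
Assume \eqref{range}. Then $R(0+)=\Lambda$ and $R(\infty)=1.$ Moreover:
\begin{itemize}
\item[(a)] In case {\rm(I)}, $R$ is strictly decreasing, and $1<R(x)<\Lambda$ for all $x>0.$
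\item[(b)] In case {\rm(II)}, $R$ is strictly increasing, and $\Lambda<R(x)<1$ for all $x>0.$
\item[(c)] In case {\rm(III)}, there is an $x_0>0$ such that $R$ is strictly decreasing on $(0,x_0]$ and strictly increasing on $[x_0,\infty).$ Thus $R(x_0)<1$ and $R(x_0)\le R(x)<\max\{1,\Lambda\}$ for all $x>0.$
\end{itemize}
All these bounds are best possible. In particular, Tur\'an's inequality $R<1$ holds on $(0,\infty)$ if and only if $pq>0$ and $\Lambda\le1.$ The reverse inequality $R>1$ holds on $(0,\infty)$ if and only if $pq\le0.$
\end{theorem}

\begin{proof}[\bf Proof]
For a quantity $f$ depending on $(a,b),$ let $f_+,$ $f_0$ and $f_-$ be its values at $(a+p,b+q),$ $(a,b)$ and $(a-p,b-q).$ Write $\Delta f=f_++f_--2f_0$ and $\bar f=(f_++f_-)/2.$

Clearly $R(\infty)=1.$ As $x\to0$ we have \cite[p.~508]{as}
\begin{equation}\label{zero}
F(a,b,x)\sim\frac{\Gamma(\delta)}{\Gamma(M)}\,x^m\quad(\delta>0),\qquad F(a,a,x)\sim\frac{x^a\log(1/x)}{\Gamma(a)}.
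\end{equation}
Also $\Delta m=-\max\{0,|p-q|-\delta\}.$ If $|p-q|=\delta>0,$ then exactly one factor in the numerator of $R$ carries a logarithm. These observations give $R(0+)=\Lambda.$ It remains to find the sign of
\begin{equation}\label{w}
w=\frac{xR'}R=\Delta u=\int_{-1}^1(1-|s|)\left(p^2u_{aa}+2pq\,u_{ab}+q^2u_{bb}\right)(a+sp,b+sq)\dd s.
\end{equation}

(a) If $pq\le0,$ then $w<0$ by Theorem \ref{th1}(b).

\medskip
For the other two cases put $\eta=(u_+-u_-)/2.$ Then
$$A_\pm=\bar A\pm(p-\eta),\quad B_\pm=\bar B\pm(q-\eta),\quad A_0=\bar A+\frac w2,\quad B_0=\bar B+\frac w2.$$
The first and second differences of \eqref{ric} are therefore
\begin{equation}\label{diff}
\cL_{\bar S}\,\eta=q\bar A+p\bar B,\qquad \cL_Tw=2(p-\eta)(q-\eta),\qquad T=\frac{\bar S+S_0}2.
\end{equation}
The first equation can also be written in either of the forms
\begin{equation}\label{eta}
\cL_{\bar S}(p-\eta)=px+(p-q)\bar A,\qquad \cL_{\bar S}(q-\eta)=xG,\qquad G=q-(p-q)\frac{\bar B}x.
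\end{equation}
By Lemma \ref{lem}(a), $p-\eta>0.$

We need the behavior of $\rho=m-u=mF(m+1,M)/F(m,M)$ as $x\to0.$ By \eqref{zero},
\begin{equation}\label{rho}
\rho\sim\begin{cases}
1/\log(1/x),&\delta=0,\\
Cx^\delta,&0<\delta<1,\\
mx\log(1/x),&\delta=1,\\
mx/(\delta-1),&\delta>1,
\end{cases}
\end{equation}
where $C=C(a,b)>0.$ We also put $\theta=pb-q(a-1)$ and note that
\begin{equation}\label{theta}
(p-q)b_j=q(a_j-b_j-1)+\theta,\qquad j\in\{+,0,-\}.
\end{equation}

(b) We claim that $G>0.$ This is obvious for $p=q.$ If $p>q$ and $\theta\le0,$ then \eqref{theta} gives $a_j-b_j>1,$ so that $B_j=\rho_j.$ Since $B_j/x$ is strictly decreasing, \eqref{rho} and \eqref{theta} show that
$$\frac{B_j}x<\frac{b_j}{a_j-b_j-1}\le\frac q{p-q}.$$
Hence $G>0.$ By Lemma \ref{lem}(a), applied to \eqref{eta} and then to \eqref{diff}, we get $q-\eta>0$ and $w>0.$

\medskip
(c) Now $G$ is strictly increasing and tends to $q>0.$ Applying Lemma \ref{lem}(a) to the same two equations, we find $x_0\ge0$ such that $w<0$ on $(0,x_0)$ and $w>0$ on $(x_0,\infty).$ To see that $x_0>0,$ we show that $w=\Delta m-\Delta\rho$ is negative for small $x.$

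If $\delta<p-q,$ then $w(0+)=\Delta m<0.$ So let $\delta\ge p-q.$ Then $\Delta m=0,$ and $\delta_-,\delta_0,\delta_+$ form a nonconstant arithmetic progression. Suppose that its smallest term, which is $\delta_+$ or $\delta_-,$ is at most $1.$ By \eqref{rho}, the corresponding $\rho_j$ dominates the other two as $x\to0,$ so $\Delta\rho>0$ for small $x.$

If all $\delta_j>1,$ then $w/x\to-\Delta[m/(\delta-1)].$ Here
$$(p-q)\frac{m_j}{\delta_j-1}=\begin{cases}
q+\dfrac{\theta}{\delta_j-1},&a>b,\\[3mm]
-p+\dfrac{(p-q)a+p(\delta_0-1)}{\delta_j-1},&a<b.
\end{cases}$$
Both numerators are positive and independent of $j,$ and $1/(\delta-1)$ is strictly convex for $\delta>1.$ The limit of $w/x$ is therefore negative. This proves (c).

The remaining assertions follow from (a)--(c) and the two limits of $R.$
\end{proof}

\begin{remark}
For $q=0$ and $b\ge1,$ Theorem \ref{th2}(a) extends to all real $a$ and all $p>0.$ Indeed, $F(a,\beta,x)>0$ for all real $a$ and $\beta\ge0.$ The relations \eqref{contig} and \eqref{ric} persist by analytic continuation, and they show that $B>0$ and $x+A>0.$ Now \eqref{diff}, \eqref{eta} and Lemma \ref{lem}(a) give $0<\eta<p$ and $w<0.$ If $b-a>p,$ then $R(0+)$ is given by the same formula as before. By symmetry, the same extension holds for $p=0,$ $a\ge1$ and real $b.$ With this addition, Theorem \ref{th2} contains all the two-sided inequalities of \cite[Theorems 2--4]{bi}.

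Some restriction on the parameters is necessary. For $a=-2,$ $(p,q)=(1,0)$ and $0<b<1,$ the three functions $F$ are polynomials in $1/x,$ and
$$R(0+)=\frac{b+2}{b+1}>1,\qquad \frac{R'(0+)}{R(0+)}=\frac{2(1-b)}{b(b+1)(b+2)}>0.$$
So $R$ is not monotonic, and $R(0+)$ is not an upper bound.
\end{remark}

\begin{remark}
The only constant in Theorem \ref{th2} for which we have no closed form is the minimum $R(x_0)$ in case (III). The use of Riccati equations to obtain Tur\'an type inequalities with unit shifts is well established; see, for example, Segura \cite{segura}.
\end{remark}

\section{Complete monotonicity of Tur\'an quotients}

The monotonicity in Theorem \ref{th2}(a),(b) is the first of an infinite sequence of inequalities. In case (II) the natural variable is $1/x,$ and the following theorem also determines when $x$ itself can be used.

\begin{theorem}\label{th3}
Assume \eqref{range}.
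\begin{itemize}
\item[(a)] The function $x\mapsto R(x)$ is CM if and only if {\rm(I)} holds.
\item[(b)] The function $z\mapsto R(1/z)$ is CM if and only if {\rm(II)} holds.
\item[(c)] The function $x\mapsto1/R(x)$ is CM if and only if $p=q$ and $0\le c\le2.$
\end{itemize}
Each of these functions is LCM whenever it is CM.
\end{theorem}

\begin{proof}[\bf Proof]
We keep the notation of the previous proof, and first show that the stated conditions imply the LCM property.

In case (I), the function $-(\log R)'=-w/x$ is CM by \eqref{w} and Theorem \ref{th1}(b).

In case (II) we have seen that $G>0.$ Since $(\bar B/x)^*$ is a Bernstein function, $G^*$ is CM. Moreover, $(\bar S/x)^*$ and $(T/x)^*$ are Bernstein functions. By \eqref{eta} and Lemma \ref{lem}(c), $(q-\eta)^*$ is CM, and hence so is $(p-\eta)^*=p-q+(q-\eta)^*.$ The second part of Lemma \ref{lem}(c), applied to \eqref{diff}, now shows that
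$$(xw)^*(z)=-\frac{\rm d}{{\rm d}z}\log R(1/z)$$
is CM.

If $p=q$ and $0\le c\le2,$ then $|a-b|\le1$ along the whole segment in \eqref{w}. By Theorem \ref{th1}(c), $-(\log(1/R))'=w/x$ is CM.

We turn to necessity. A CM function is nonincreasing, so Theorem \ref{th2} settles (a) and (b). It also shows that if $1/R$ is CM, then (II) holds. Two possibilities remain to be excluded.

Let $p=q$ and $\delta=|1-c|>1.$ Then $\Delta m=0$ and $\delta_+=\delta_-=\delta,$ so \eqref{rho} gives $w=o(x)$ as $x\to0.$ Since $\Lambda>0,$ the positive function $-(1/R)'=w/(xR)$ tends to $0$ at the origin. It cannot be nonincreasing, so $1/R$ is not CM.

Let $p>q>0$ and $\theta\le0.$ Then $\delta_j=a_j-b_j$ and $1<\delta_-<\delta_0.$ By \eqref{F} and symmetry, $x^{-b_j}F_j$ is the Laplace transform of the finite measure
$$\dd\mu_j(t)=\frac{t^{b_j-1}(1+t)^{-a_j}}{\Gamma(b_j)}\dd t,\qquad t>0.$$
This measure has a finite moment of order $s>0$ exactly when $s<\delta_j.$ If $1/R$ were CM, it would be the Laplace transform of a nonzero positive measure $\nu$ on $[0,\infty),$ and
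$$\mu_0*\mu_0=\nu*\mu_+*\mu_-.$$
The moment of order $\delta_-$ is finite on the left and infinite on the right, which is a contradiction.
\end{proof}

\begin{remark}
Theorem \ref{th3} also yields bounds depending on $x.$ In case (II), $(xw)^*$ is CM, and $(xw)^*(0+)=\Delta(ab)=2pq$ because $xu\to ab$ as $x\to\infty.$ Hence
$$e^{-2pq/x}\le R(x)<1.$$
For $p=q=1$ and $a>1>c,$ this improves the bound $R>1-2/x$ of \cite[Theorem 2]{bps}.
\end{remark}

\begin{remark}
Apply Theorem \ref{th3}(c) at the point $(a+\varepsilon,c)$ with $p=q=a,$ and let $\varepsilon\to0.$ Since $\psi(0,c,x)=1,$ we find that
$$x\mapsto\frac{\psi^2(a,c,x)}{\psi(2a,c,x)}\quad\text{is LCM for all }a>0\text{ and }0\le c\le1.$$
For $c<0$ this function is not CM, by the argument used above for $\delta>1.$ Ferreira and Simon \cite{fs} proved the CM property for $c=1/2,$ and the LCM property for $c=1/2$ and $a\le1.$ They also conjectured an identity in law for beta prime variables which would imply the CM property for $1/2<c<1,$ and proved that identity for $a\in\{1/2,c\}.$ Our argument gives the CM property without the identity, which we do not prove.
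\end{remark}

\begin{remark}
For $x>0$ the parabolic cylinder function is
$$D_{-\nu}(x)=2^{-\nu/2}e^{-x^2/4}\psi\left(\frac\nu2,\frac12,\frac{x^2}2\right).$$
By Theorem \ref{th3}(c), and by a limit when $\nu=h,$ the function
$$x\mapsto\frac{D_{-\nu}^2(\sqrt x)}{D_{-\nu-h}(\sqrt x)\,D_{-\nu+h}(\sqrt x)}$$
is LCM for all $\nu\ge h>0.$ It decreases from $\Gamma\left(\frac{\nu+1-h}2\right)\Gamma\left(\frac{\nu+1+h}2\right)/\Gamma^2\left(\frac{\nu+1}2\right)$ to $1.$ On the positive half-line this strengthens the monotonicity theorems of Koch \cite{koch}, for $h=1,$ and of Ferreira and Simon \cite{fs}, for general $h.$
\end{remark}

\end{document}
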